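\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\wto}{\rightharpoonup}

\title{Localized frames without inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balazs, K\"ohldorfer and Speckbacher characterized the frame property of a localized family by nine conditions on the operators attached to the family and to its R-dual. We give a short, self-contained proof. In suitable orthonormal coordinates the co-orbit spaces are the spaces $\ell^p$, and the theorem becomes one elementary statement about a matrix, applied twice. As a complement, we show that its stability hypothesis cannot be omitted.
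\end{abstract}

\maketitle

\section{Introduction}

A countable family $\psi=(\psi_k)_{k\in X}$ in a Hilbert space $\Hil$ is a frame when $\sum_k|\langle f,\psi_k\rangle|^2$ is bounded above and below by positive multiples of $\|f\|^2$. The lower estimate is often hard to check, so one looks for qualitative criteria to replace it. Gr\"ochenig \cite{G07} found such criteria for Gabor systems over lattices. Balazs, K\"ohldorfer and Speckbacher \cite{BKS} obtained a counterpart that needs no group structure. It concerns families that are localized relative to a Riesz basis $\varphi$, in the sense of \cite{FG,G04}, and it is phrased in terms of the co-orbit spaces $\Hil^p(\varphi)$.

The purpose of this article is to give a short proof of their result, \cite[Theorem~1]{BKS}. The letters $C$, $D$, $S$, $G$ stand for analysis operators, synthesis operators, frame operators and Gram matrices, and $\Ran_p$ is the range of an operator acting on $\Hil^p(\varphi)$ or $\ell^p(X)$. All terms are defined in Section~\ref{sec:prelim}.

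\begin{theorem}[\cite{BKS}]\label{thm:main}
Suppose that the spectral algebra $\A$ is uniformly $p$-stable. Consider a Riesz basis $\varphi=(\varphi_k)_{k\in X}$ of $\Hil$ and a family $\psi=(\psi_k)_{k\in X}$ in $\Hil$ with $G_\varphi\in\A$ and $G_{\psi,\varphi}\in\A$, and put
\[
\omega_k=\sum_{l\in X}\langle\psi_l,\varphi_k\rangle\,S_\varphi^{-1/2}\varphi_l,\qquad k\in X.
\]
Each of the following statements implies all the others.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\psi$ is a frame for $\Hil$.
\item $S_\psi:\Hil^1(\varphi)\to\Hil^1(\varphi)$ is invertible.
\item $S_\psi:\Hil^\infty(\varphi)\to\Hil^\infty(\varphi)$ is invertible.
\item $C_\psi$ is injective on $\Hil^\infty(\varphi)$, and $\Ran_\infty(C_\psi)$, $\Ran_\infty(D_\psi)$ are closed.
\item $D_\psi$ maps $\ell^1(X)$ onto $\Hil^1(\varphi)$, and $\Ran_1(C_\psi)$ is closed.
\item $D_\omega$ is injective on $\ell^\infty(X)$, and $\Ran_\infty(D_\omega)$, $\Ran_\infty(C_\omega)$ are closed.
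\item $C_\omega$ maps $\Hil^1(\varphi)$ onto $\ell^1(X)$, and $\Ran_1(D_\omega)$ is closed.
\item $G_\omega:\ell^1(X)\to\ell^1(X)$ is invertible.
\item $G_\omega:\ell^\infty(X)\to\ell^\infty(X)$ is invertible.
\item $\omega$ is a Riesz sequence.
\end{enumerate}
When they hold, $\Hil^p(\psi)=\Hil^p(\varphi)$ with equivalent norms for all $1\le p\le\infty$.
\end{theorem}

The proof rests on two observations.

\begin{itemize}
\item \textbf{One choice of coordinates.} If the orthonormal basis $(S_\varphi^{-1/2}\varphi_k)_{k\in X}$ is used to identify $\Hil$ with $\ell^2(X)$, then $\varphi$, $\psi$, $\omega$ are the columns of matrices $\Phi,\Psi,\Omega\in\A$. The co-orbit spaces become the spaces $\ell^p(X)$, and the definition of $\omega$ reads $\Omega=\overline{\Psi^*\Phi}$.
\item \textbf{Five conditions instead of ten.} In these coordinates, (1)--(5) and (6)--(10) are the same five statements about a matrix, made once for $\Psi^*$ and once for $\Omega$. Each says that the matrix is bounded below.
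\end{itemize}

We use only textbook functional analysis. No result from \cite{BKS}, from co-orbit theory or from the theory of R-duals is assumed.

The individual ingredients have precedents. The use of powers of the Gram matrix to orthonormalize a localized basis is classical, see Jaffard \cite{J}, and the fact that $G_\varphi^{1/2}\in\A$ is also a step in \cite{BKS}. Co-orbit spaces are described by coefficients in a Riesz basis in \cite{G04}, and our Lemma~\ref{lem:coorbit} is an elementary case of their independence of the frame, due to Fornasier and Gr\"ochenig \cite{FG}. The passage from a lower bound to the left inverse $(M^*M)^{-1}M^*$ in a matrix algebra is taken from Aldroubi, Baskakov and Krishtal \cite{ABK} and Tessera \cite{T}. Frame and sampling problems are reduced to one matrix in \cite{ABK,GRS}. The equivalence of (1) and (10) is the duality principle of Casazza, Kutyniok and Lammers \cite{CKL}. Our contribution is the reduction of the whole theorem to Lemma~\ref{lem:matrix}.

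Section~\ref{sec:prelim} contains the definitions, Section~\ref{sec:aux} three short lemmas, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. The remainder is not needed for that proof. In Section~\ref{sec:comparison} we compare the argument with the original one and state that a spectral algebra need not be uniformly $p$-stable, which answers a question left open in \cite{BKS}. The example is constructed in the appendix.

\section{Preliminaries and Notation}\label{sec:prelim}

Families and matrices are indexed by a countable set $X$. We write $\ell^p=\ell^p(X)$, with norm $\|\cdot\|_p$ and unit vectors $\delta_k$, and $\ell^{00}$ for the finitely supported sequences. We fix finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $X$. Inner products are linear in the first variable. For a matrix $M$, we denote by $M^*$ its conjugate transpose, by $\overline M$ its entrywise conjugate, and by $\|M\|$ its operator norm on $\ell^2$. An operator $T$ is \emph{bounded below} if $\|Tx\|\ge a\|x\|$ for some $a>0$ and all $x$.

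\subsection{Basic Frame Theory}

For families $\eta,\theta$ in $\Hil$ we set
\[
C_\eta f=(\langle f,\eta_k\rangle)_{k},\qquad D_\eta c=\sum_{k}c_k\eta_k,\qquad S_\eta=D_\eta C_\eta,\qquad G_{\eta,\theta}=[\langle\theta_l,\eta_k\rangle]_{k,l},
\]
and $G_\eta=G_{\eta,\eta}$. The family $\eta$ is a \emph{frame} if $C_\eta:\Hil\to\ell^2$ is bounded and bounded below. In that case $S_\eta$ is positive and invertible, and $\widetilde\eta_k=S_\eta^{-1}\eta_k$ defines the \emph{canonical dual frame}. The family is a \emph{Riesz sequence} if $D_\eta:\ell^2\to\Hil$ is bounded and bounded below, and a \emph{Riesz basis} if $D_\eta$ is also onto. For a Riesz basis, $U=S_\eta^{-1/2}D_\eta$ is invertible and $UU^*=I$, so $(S_\eta^{-1/2}\eta_k)_{k\in X}$ is an orthonormal basis.

\subsection{Localized Frames}

We use the definitions of \cite{BKS}, which build on \cite{BG,FG}.

\begin{definition}
A \emph{spectral algebra} is a unital Banach $*$-algebra $\A$ of complex $X\times X$ matrices with three properties.
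\begin{enumerate}[label=(A\arabic*)]
\item Its elements are bounded on $\ell^p$ for all $1\le p\le\infty$.
\item If $M\in\A$ is invertible on $\ell^2$, then $M^{-1}\in\A$.
\item If $M\in\A$ and $|N_{k,l}|\le|M_{k,l}|$ for all $k,l$, then $N\in\A$ and $\|N\|_\A\le\|M\|_\A$.
\end{enumerate}
It is \emph{uniformly $p$-stable} if each $M\in\A$ that is bounded below on one of the spaces $\ell^p$, $1\le p\le\infty$, is bounded below on all of them. A family $\eta$ is \emph{localized} if $G_\eta\in\A$, and $\eta,\theta$ are \emph{mutually localized} if $G_{\eta,\theta}\in\A$.
\end{definition}

Write $c^{(n)}\wto c$ if the sequences $c^{(n)}$ are bounded in $\ell^\infty$ and converge to $c$ pointwise. By (A1) the rows of any $M\in\A$ are bounded in $\ell^1$, so dominated convergence gives
\begin{equation}\label{eq:dom}
c^{(n)}\wto c\quad\Longrightarrow\quad Mc^{(n)}\wto Mc .
\end{equation}

\begin{definition}\label{def:coorbit}
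Let $\eta$ be a localized frame. For $1\le p<\infty$, the \emph{co-orbit space} $\Hil^p(\eta)$ is the completion of $D_\eta\ell^{00}$ in the norm $\|C_{\widetilde\eta}f\|_p$. A vector $f\in\Hil$ for which this norm is finite is regarded as the element $\sum_k\langle f,\widetilde\eta_k\rangle\eta_k$ of $\Hil^p(\eta)$.

The space $\Hil^\infty(\eta)$ consists of the sequences $(f_n)$ in $\Hil$ such that $C_{\widetilde\eta}f_n\wto c$ for some $c$. Sequences with the same $c$ are identified, and the class $[(f_n)]$ has norm $\|c\|_\infty$.
\end{definition}

Let $\theta$ and $\eta$ be mutually localized. For $p<\infty$, the operators $C_\theta:\Hil^p(\eta)\to\ell^p$ and $D_\theta:\ell^p\to\Hil^p(\eta)$ are defined by continuous extension from $D_\eta\ell^{00}$ and $\ell^{00}$. For $p=\infty$ they are defined by
\begin{equation}\label{eq:ops}
C_\theta[(f_n)]=\lim_{n\to\infty}C_\theta f_n\quad\text{(pointwise)},\qquad D_\theta c=\big[\big(D_\theta(1_{F_n}c)\big)_n\big].
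\end{equation}
As before, $S_\theta=D_\theta C_\theta$. Lemma~\ref{lem:coorbit} will show that these definitions make sense in the cases we need.

\section{Auxiliary Results}\label{sec:aux}

Throughout this section $\A$ is a spectral algebra. The first lemma is standard.

\begin{lemma}\label{lem:root}
If $G\in\A$ is positive and invertible on $\ell^2$, then $G^{1/2}\in\A$.
\end{lemma}

\begin{proof}
After scaling $G$, the matrix $T=I-G$ satisfies $\|T\|<1$. By (A2), the spectral radius of $T$ in $\A$ is less than $1$ too. Hence the binomial series $\sum_{n\ge0}\binom{1/2}{n}(-T)^n$, which converges to $G^{1/2}$ in $\B(\ell^2)$, also converges in $\A$. The two sums agree, because convergence in either norm implies entrywise convergence. For $\A$ this follows from (A3), applied to a matrix that retains a single entry.
\end{proof}

By the \emph{matrix of a family} $\theta$ in $\ell^2$ we mean the matrix $T$ whose $k$-th column is $\theta_k$. If $T$ is bounded, then $D_\theta=T$, $C_\theta=T^*$, $S_\theta=TT^*$ and $G_\theta=T^*T$ on $\ell^2$. These formulas persist on the co-orbit spaces.

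\begin{lemma}\label{lem:coorbit}
Let $\eta$ be a frame for $\ell^2$ with matrix $E\in\A$, and let $1\le p\le\infty$. Then $\Hil^p(\eta)=\ell^p$ with equivalent norms, where for $p=\infty$ the class $[(f_n)]$ is identified with the pointwise limit of $(f_n)$. If $\theta$ is a family with matrix $T\in\A$, then $D_\theta=T$ and $C_\theta=T^*$ on these spaces.
\end{lemma}

\begin{proof}
The frame $\eta$ is localized since $G_\eta=E^*E\in\A$. By (A2), the matrix $L=C_{\widetilde\eta}=E^*(EE^*)^{-1}$ lies in $\A$, and $EL=I$. Thus $\|Lf\|_p$ is an equivalent norm on $\ell^p$, and $E\ell^p=\ell^p$.

If $p<\infty$, it follows that $E\ell^{00}$ is dense in $\ell^p$, so its completion is $\ell^p$. The continuous extensions of $D_\theta$ and $C_\theta$ are $T$ and $T^*$ by (A1).

Let $p=\infty$. By \eqref{eq:dom}, $f_n\wto f$ implies $Lf_n\wto Lf$, and $Lf_n\wto c$ implies $f_n=ELf_n\wto Ec$. So the sequences in Definition~\ref{def:coorbit} are exactly those with $f_n\wto f$ for some $f\in\ell^\infty$. Two of them are identified precisely when they have the same limit $f$, and the norm of their class is $\|Lf\|_\infty$. Every $f\in\ell^\infty$ occurs, since $1_{F_n}f\wto f$. Finally, \eqref{eq:dom} turns \eqref{eq:ops} into $C_\theta f=T^*f$ and $D_\theta c=Tc$.
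\end{proof}

\begin{lemma}\label{lem:matrix}
If $\A$ is uniformly $p$-stable, the following are equivalent for $M\in\A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is bounded below on $\ell^2$.
\item $M^*M$ is invertible on $\ell^1$.
\item $M^*M$ is invertible on $\ell^\infty$.
\item $M$ is injective on $\ell^\infty$, and $M\ell^\infty$, $M^*\ell^\infty$ are closed in $\ell^\infty$.
\item $M^*\ell^1=\ell^1$, and $M\ell^1$ is closed in $\ell^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Then $M^*M$ is invertible on $\ell^2$, hence in $\A$, hence on every $\ell^p$. It follows that on every $\ell^p$ the matrix $M^*$ is onto, while $M$ is bounded below and so is injective with closed range. This gives (b)--(e).

Conversely, by uniform $p$-stability it suffices to find one $p$ for which $M$ is bounded below on $\ell^p$. Under (b) take $p=1$, and under (c) take $p=\infty$. Under (d) the open mapping theorem allows $p=\infty$. Under (e) the same theorem provides a constant $K$ and vectors $u_k$ with $M^*u_k=\delta_k$ and $\|u_k\|_1\le K$. Then
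\[
|c_k|=|\langle c,M^*u_k\rangle|=|\langle Mc,u_k\rangle|\le K\|Mc\|_\infty,\qquad c\in\ell^\infty,\ k\in X,
\]
so $p=\infty$ works again.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
The statement is invariant under unitary maps, so we may assume that $\Hil=\ell^2$ and $S_\varphi^{-1/2}\varphi_k=\delta_k$. Let $\Phi,\Psi,\Omega$ be the matrices of $\varphi,\psi,\omega$, and put $A=G_{\psi,\varphi}\in\A$.

The matrix $\Phi=S_\varphi^{1/2}$ is positive and invertible, and $\Phi^2=\Phi^*\Phi=G_\varphi$. Hence $\Phi,\Phi^{-1}\in\A$ by Lemma~\ref{lem:root} and (A2). Moreover,
\[
(\Phi\psi_k)_l=\langle\psi_k,\varphi_l\rangle=(A^*)_{l,k},\qquad (\omega_k)_l=\langle\psi_l,\varphi_k\rangle=\overline{A_{l,k}}.
\]
Since $\overline A\in\A$ by (A3), we obtain
\begin{equation}\label{eq:key}
\Psi=\Phi^{-1}A^*\in\A,\qquad \Omega=\overline A=\overline{\Psi^*\Phi}\in\A .
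\end{equation}

By Lemma~\ref{lem:coorbit}, $\Hil^p(\varphi)=\ell^p$, and all operators in the theorem act by their matrices. The conditions of Lemma~\ref{lem:matrix} for $M=\Psi^*$ and $M=\Omega$ are therefore exactly those of the theorem:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccc|ccccc}
M&M^*&M^*M&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}&\text{(e)}\\ \hline
\Psi^*=C_\psi&D_\psi&S_\psi&(1)&(2)&(3)&(4)&(5)\\
\Omega=D_\omega&C_\omega&G_\omega&(10)&(8)&(9)&(6)&(7)
\end{array}
\]
So the five conditions in each row are equivalent. By \eqref{eq:key}, $\|\Omega\overline c\|_2=\|\Psi^*\Phi c\|_2$ for all $c\in\ell^2$. As $\Phi$ is invertible, this gives (1)$\Leftrightarrow$(10) and joins the two rows.

If $\psi$ is a frame, Lemma~\ref{lem:coorbit} applies to $\eta=\psi$ as well. The identification in that lemma does not depend on the frame, so $\Hil^p(\psi)=\ell^p=\Hil^p(\varphi)$ with equivalent norms for $1\le p\le\infty$.
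\end{proof}

\section{A Comparison to ``Localized Frames Without Inequalities''}\label{sec:comparison}

The proof in \cite{BKS} works on the abstract co-orbit spaces. It imports the localization of the canonical dual frame, the invertibility of frame operators on co-orbit spaces, the duality of these spaces, their independence of the frame, and the duality principle for R-duals. Twelve auxiliary statements then establish boundedness, identify Banach space adjoints, extend $S_\varphi^{\pm1/2}$ to $\Hil^p(\varphi)$, and factor $C_\omega$ and $D_\omega$. After that, the closed range conditions are carried from $\psi$ to $\omega$ within a cycle of implications.

In the proof above, Lemmas~\ref{lem:root} and~\ref{lem:coorbit} and formula \eqref{eq:key} replace both the imported and the auxiliary results. The families $\psi$ and $\omega$ are compared only on $\ell^2$, so no range condition has to be transferred. The reduction also shows which assumptions matter.

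\begin{remark}
The last closedness requirement in (d), and the one in (e), were not used to derive (a). Thus the last requirement in each of (4)--(7), as listed in Theorem~\ref{thm:main}, may be deleted. For shift-invariant spaces, this was noted for (4) in \cite[Section~6]{BKS}. The example in \cite[Section~5]{BKS} shows that the closed range conditions cannot all be removed at once.
\end{remark}

\begin{remark}
It is pointed out in \cite{BKS} that stability is needed only to pass from a lower bound on $\ell^1$ to one on $\ell^2$. This refinement holds here too, because each of (b)--(e) makes $M$ bounded below on $\ell^1$. Indeed, (c) is equivalent to (b) by duality. Under (d) or (e), $M$ is injective on $\ell^\infty\supseteq\ell^1$ and $M\ell^1$ is closed, in case (d) by the closed range theorem.
\end{remark}

The usual algebras of matrices with off-diagonal decay are uniformly $p$-stable \cite{BKS,SS,T}. Whether this follows from (A1)--(A3) is left open in \cite[Section~2.3]{BKS}. It does not.

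\begin{proposition}\label{prop:example}
There is a spectral algebra containing a real matrix $M$ that is bounded below on $\ell^1$ and on $\ell^\infty$, but not on $\ell^2$.
\end{proposition}

By the closed range theorem, such an $M$ satisfies (d) and (e). Take $\varphi_k=\delta_k$ and $\Psi=M^*$, so that $\Omega=M$. Then (4)--(7) hold and (1) fails. Hence Theorem~\ref{thm:main} is false without a stability hypothesis.

\section*{Appendix}

We prove Proposition~\ref{prop:example}. Inverse-closedness is obtained by the spectral radius method of Hulanicki \cite{H} and Brandenburg \cite{Br}; see \cite{KB} for its use with the Jaffard algebra. Spreading a column over many rows to separate lower bounds for different $p$ is a device that appears in \cite[Section~1.1]{T}. All implied constants below are absolute.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
\emph{(1) The algebra.} Let $Y=\{(n,a,b)\in\N^3:1\le a,b\le n\}$. We use three nested partitions of $Y$. The $0$-cells are the points, the $1$-cells are obtained by fixing $(n,a)$, and the $2$-cells by fixing $n$. Put $P_i(y,z)=1/\#Q$ if $y,z$ lie in the same $i$-cell $Q$, and $P_i(y,z)=0$ otherwise. The symmetric matrix $w=P_0+P_1+P_2$ has row sums $3$. Since $P_iP_j=P_{\max(i,j)}$, its matrix square satisfies $w^2\le5w$ entrywise.

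Let $X=\N\times Y$. For an $X\times X$ matrix $T$ and $s\ge0$, let $N_s(T)$ be the least constant, or $\infty$ if there is none, such that
\[
|T_{(k,y),(l,z)}|\le N_s(T)\,(1+|k-l|)^{-s}\,w(y,z)
\]
for all indices. Set $\A=\{T:N_4(T)<\infty\}$. For $S,T\in\A$ we have $N_2(T)^2\le N_0(T)N_4(T)$ and
\begin{align}
N_4(ST)&\lesssim N_4(S)N_2(T)+N_2(S)N_4(T),\label{eq:N4}\\
N_0(ST)+N_0(TS)&\lesssim N_4(S)N_0(T).\label{eq:N0}
\end{align}
These two estimates follow from $w^2\le5w$, the summability of $(1+|j|)^{-2}$, and $(1+|k-l|)^4\lesssim(1+|k-j|)^4+(1+|j-l|)^4$. By \eqref{eq:N4}, a constant multiple of $N_4$ makes $\A$ a unital Banach $*$-algebra. Property (A3) is clear, and Schur's test gives (A1) together with $\|T\|\lesssim N_4(T)$.

\smallskip
\emph{(2) Inverse-closedness.} We claim that
\begin{equation}\label{eq:gain}
N_0(T^{27})\lesssim\|T\|\qquad\text{whenever }N_4(T)=1 .
\end{equation}
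Write $T=T_0+T_1+T_2$, where $T_i$ retains the entries for which $i$ is the least index such that $y,z$ share an $i$-cell. On these entries $w\le3P_i$. We have $N_4(T_i)\le1$. Also $\|T_i\|\le2\|T\|\lesssim1$, because $T_0$ and $T_0+T_1$ are block diagonal parts of $T$.

Expand $T^{27}$ into words in $T_0,T_1,T_2$. Every word of length $3^{j+1}$ in $T_0,\dots,T_j$ contains a segment $T_iWT_i$, where $W$ is a nonempty word in $T_0,\dots,T_i$. This is clear if $T_j$ occurs at least three times, as it does for $j=0$. Otherwise one of the three thirds of the word avoids $T_j$, and induction applies.

The entry of $T_iWT_i$ at $((k,y),(l,z))$ vanishes unless $y,z$ lie in one $i$-cell $Q$. In that case the row $(k,y)$ and the column $(l,z)$ of $T_i$ have $\ell^2$-norm $\lesssim(\#Q)^{-1/2}$. By the Cauchy--Schwarz inequality, the entry has modulus $\lesssim\|W\|/\#Q\le\|W\|\,w(y,z)$. Thus $N_0(T_iWT_i)\lesssim\|W\|\lesssim\|T\|$. Restoring the other letters by \eqref{eq:N0} and summing over the words proves \eqref{eq:gain}.

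By \eqref{eq:N4}, $N_4(S^2)\lesssim N_4(S)^{3/2}N_0(S)^{1/2}$. With $S=T^{27}$, \eqref{eq:gain} and homogeneity give
\[
N_4(T^{54})\lesssim N_4(T)^{54-1/2}\,\|T\|^{1/2},\qquad T\in\A .
\]
Apply this to $T^m$, take $m$-th roots and let $m\to\infty$. The spectral radius $r$ of $T$ in $\A$ then satisfies $r^{54}\le r^{54-1/2}\|T\|^{1/2}$, so $r\le\|T\|$. If $T\in\A$ is invertible on $\ell^2$, then $\|I-\varepsilon T^*T\|<1$ for small $\varepsilon>0$. Hence $T^*T$ is invertible in $\A$, and $T^{-1}=(T^*T)^{-1}T^*\in\A$. This is (A2).

\smallskip
\emph{(3) The matrix.} Let $d_n,u_n,v_n$ be the indicator functions of the $0$-cell, the $1$-cell and the $2$-cell containing $(n,1,1)$. Their supports have $1$, $n$ and $n^2$ points. For a function $f$ on $Y$, put $t_n(f)=\frac1n\sum_{b=1}^nf(n,1,b)$ and
\[
Rf=\sum_n t_n(f)\,u_n,\qquad Uf=\sum_n t_n(f)\,d_n,\qquad Vf=\sum_n t_n(f)\,\frac{v_n}{n}.
\]
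Then $\|Uf\|_\infty=\|Rf\|_\infty$ and $\|Vf\|_1=\|Rf\|_1$. Write a function $c$ on $X$ as a sequence $(f_1,f_2,\dots)$ of functions on $Y$, and define
\[
Mc=(f_1-Rf_1,\;Uf_1,\;Vf_1,\;f_2,\;f_3,\dots).
\]
The entries of $I$, $R$, $U$, $V$ lie between $0$ and those of $w$, and the entries of $M$ vanish for $|k-l|>2$. So $M\in\A$. The triangle inequality gives $\|c\|_1\le\|Mc\|_1$ and $\|c\|_\infty\le2\|Mc\|_\infty$. However, $c=(u_n,0,0,\dots)$ has $\|c\|_2=\sqrt n$, while $Mc=(0,d_n,v_n/n,0,\dots)$ has $\ell^2$-norm $\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} A.~Aldroubi, A.~Baskakov, and I.~Krishtal. Slanted matrices, Banach frames, and sampling. \emph{J. Funct. Anal.}, 255(7):1667--1691, 2008.

\bibitem{BG} P.~Balazs and K.~Gr\"ochenig. A guide to localized frames and applications to Galerkin-like representations of operators. In \emph{Frames and Other Bases in Abstract and Function Spaces}. Birkh\"auser, 2017.

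\bibitem{BKS} P.~Balazs, L.~K\"ohldorfer, and M.~Speckbacher. Localized frames without inequalities. arXiv:2506.02862.

\bibitem{Br} L.~H. Brandenburg. On identifying the maximal ideals in Banach algebras. \emph{J. Math. Anal. Appl.}, 50:489--510, 1975.

\bibitem{CKL} P.~G. Casazza, G.~Kutyniok, and M.~C. Lammers. Duality principles in frame theory. \emph{J. Fourier Anal. Appl.}, 10(4):383--408, 2004.

\bibitem{FG} M.~Fornasier and K.~Gr\"ochenig. Intrinsic localization of frames. \emph{Constr. Approx.}, 22(3):395--415, 2005.

\bibitem{G04} K.~Gr\"ochenig. Localization of frames, Banach frames, and the invertibility of the frame operator. \emph{J. Fourier Anal. Appl.}, 10:105--132, 2004.

\bibitem{G07} K.~Gr\"ochenig. Gabor frames without inequalities. \emph{Int. Math. Res. Not. IMRN}, 2007(23):rnm111, 2007.

\bibitem{GRS} K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler. Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions. \emph{Invent. Math.}, 211:1119--1148, 2018.

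\bibitem{H} A.~Hulanicki. On the spectrum of convolution operators on groups with polynomial growth. \emph{Invent. Math.}, 17:135--142, 1972.

\bibitem{J} S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7(5):461--476, 1990.

\bibitem{KB} L.~K\"ohldorfer and P.~Balazs. On the inverse-closedness of operator-valued matrices with polynomial off-diagonal decay. In \emph{2025 International Conference on Sampling Theory and Applications (SampTA)}. IEEE, 2025. arXiv:2501.09603.

\bibitem{SS} C.~E. Shin and Q.~Sun. Stability of localized operators. \emph{J. Funct. Anal.}, 256:2417--2439, 2009.

\bibitem{T} R.~Tessera. Left inverses of matrices with polynomial decay. \emph{J. Funct. Anal.}, 259(11):2793--2813, 2010.

\end{thebibliography}

\end{document}
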